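\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eit}{\tilde{e}_i}
\newcommand{\fit}{\tilde{f}_i}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\epsor}{\varepsilon^{\mathrm{or}}}
\newcommand{\oh}{\overline{h}}
\newcommand{\Ol}{\overline{\Omega}^{\mathrm{loop}}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
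\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\sink}{in}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Homi}{\Hom^{\mathrm{gr}}}

\begin{document}

\title[Stable Extensions and Highest Weight Crystals]
{Stable Extensions and Highest Weight Crystals\\
for Quantum Generalized Kac-Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang, Kashiwara and Schiffmann realized the crystal $B(\lambda)$ of a quantum
generalized Kac-Moody algebra on the irreducible components of Lagrangian
subvarieties of Nakajima's quiver varieties. We give a short proof of their
theorem. It passes from $B(\infty)$ to $B(\lambda)$ by one computation in
linear algebra, which covers real and imaginary vertices together.
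\end{abstract}

\maketitle

\section*{Introduction}

Crystal bases were introduced algebraically by Kashiwara \cite{Kas91}, and they
soon reappeared in the geometry of quivers. For a symmetric Kac-Moody algebra,
Kashiwara and Saito \cite{KS97} showed that the irreducible components of
Lusztig's nilpotent varieties \cite{Lus91} form the crystal $B(\infty)$. Saito
\cite{Sai} then obtained $B(\la)$ from the Lagrangian subvarieties of
Nakajima's quiver varieties \cite{Nak94,Nak98}.

The generalized Kac-Moody algebras of Borcherds \cite{Bo88} have crystals as
well \cite{JKK,JKKS}, and the corresponding quivers carry loops. Kang,
Kashiwara and Schiffmann extended the construction of $B(\infty)$ to this
setting in \cite{KKS09}, and that of $B(\la)$ in \cite{KKS12}. For the latter
they build a framed version of the correspondences of \cite{KKS09}, show that
its projections are smooth with connected fibers, and match irreducible
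components by a dimension count. Real vertices are handled by appeal to
\cite{Sai}, and imaginary vertices by a separate genericity argument. Framed
correspondences are also used in the later realizations of highest weight
crystals by Bozec \cite{Boz}, for generalized crystals, and by Hoskins, Jackson
and Vernet \cite{HJV}, for quivers with multiplicities.

In this article we reprove the main results of \cite{KKS12} (Theorem 4.2 and
Corollary 4.3 there) without any fibration between framed varieties. The
problem is to decide which components of Lusztig's variety admit a stable
framing. Stability is an open condition, so a single stable point suffices, and
such points can be built by adding one basis vector at a time. We show that the
stable ways of adding a vector at a vertex $i$ are given by the nonzero classes
in the middle cohomology of a three-term complex. This cohomology has dimension
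$\vp_i$, whether $i$ is real or imaginary. Hence $\fit$ preserves stability
exactly when $\vp_i>0$, which is the rule that cuts $B(\la)$ out of
$B(\infty)$.

At a real vertex the complex is Nakajima's \cite{Nak98}, and the closest
precedent for our argument is Saito's use of it to decide which strata are
nonempty \cite[Lemma 4.2.1]{Sai}. At an imaginary vertex we shift the loops by
scalars outside their spectra; the use of disjoint spectra to solve the moment
map equation comes from \cite{KKS09}. What we add is that the shifted complex
treats all vertices alike, and that this pointwise computation is all the
theorem requires.

We quote two results, both of which are also quoted in \cite{KKS12} and neither
of which involves framings or stability. They are the description of $B(\la)$
inside $B(\infty)\otimes T_\la\otimes C$ (Proposition \ref{P:cut}) and the
geometric construction of $B(\infty)$ (Theorem \ref{T:infty}). We use no result
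of \cite{Sai} or \cite{KKS12}. Nor do we need the description of $B(\la)$ by
the $*$-involution \cite{Kas95,SS}.

\section{The Crystal $B(\la)$}

Let $I$ be a finite or countable set. Let $A=(a_{ij})_{i,j\in I}$ be a
symmetric integer matrix with $a_{ii}\in\{2,0,-2,\dots\}$ and $a_{ij}\le0$ for
$i\ne j$. An index $i$ is \emph{real} if $a_{ii}=2$ and \emph{imaginary}
otherwise. Fix a Borcherds-Cartan datum for $A$, with weight lattice $P$,
linearly independent simple roots $\alpha_i$ and simple coroots $h_i$, so that
$\langle h_i,\alpha_j\rangle=a_{ij}$. Put $Q_+=\sum_i\Z_{\ge0}\alpha_i$, and
let $U_q(\g)$ be the associated quantum generalized Kac-Moody algebra.
Throughout, $\la\in P$ is dominant: $\langle h_i,\la\rangle\ge0$ for all $i$.

A \emph{crystal} \cite{JKKS} is a set $B$ with maps $\wt\colon B\to P$,
$\vep_i,\vp_i\colon B\to\Z\sqcup\{-\infty\}$ and
$\eit,\fit\colon B\to B\sqcup\{0\}$, subject to the following axioms for
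$b,b'\in B$.
\begin{itemize}
\item $\vp_i(b)=\vep_i(b)+\langle h_i,\wt b\rangle$, and $\eit b=\fit b=0$ if
this is $-\infty$.
\item $\fit b=b'$ if and only if $b=\eit b'$. In that case
$\wt b'=\wt b-\alpha_i$, and $\vep_i(b')$ equals $\vep_i(b)+1$ for real $i$ and
$\vep_i(b)$ for imaginary $i$.
\end{itemize}
A \emph{strict embedding} is an injective map that preserves
$\wt,\vep_i,\vp_i$ and commutes with all $\eit,\fit$.

Let $B(\infty)$ and $B(\la)$ be the crystals of $U_q^-(\g)$ and of the
irreducible module of highest weight $\la$ \cite{JKK}. Every element of
$B(\infty)$ is obtained from the element $\one$ of weight $0$ by applying
operators $\fit$, and these operators never vanish on $B(\infty)$.

Let $T_\la=\{t_\la\}$ and $C=\{c\}$ be the one-element crystals with
$\wt t_\la=\la$, $\vep_i(t_\la)=-\infty$, $\wt c=0$ and $\vep_i(c)=0$. For
$b\in B(\infty)$ write
\[
[b]=b\otimes t_\la\otimes c,\qquad
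\vp_i^\la(b)=\vep_i(b)+\langle h_i,\la+\wt b\rangle .
\]
The tensor product rule of \cite{JKKS} gives $B(\infty)\otimes T_\la\otimes C$
the following crystal structure, in which $\vep_i$ is determined by the first
axiom:
\begin{equation}\label{E:tensor}
\begin{aligned}
\wt[b]&=\la+\wt b,\qquad \vp_i[b]=\max(\vp_i^\la(b),0),\\
\fit[b]&=\begin{cases}[\fit b]&\text{if }\vp_i^\la(b)>0,\\
0&\text{otherwise},\end{cases}\\
\eit[b]&=\begin{cases}[\eit b]&\text{if }\eit b\neq0\text{ and }
\vp_i^\la(\eit b)>0,\\ 0&\text{otherwise}.\end{cases}
\end{aligned}
\end{equation}

\begin{prop}[{\cite[Theorem 5.2]{JKKS}}]\label{P:cut}
The connected component of $[\one]$ in $B(\infty)\otimes T_\la\otimes C$ is
isomorphic to $B(\la)$.
\end{prop}

\section{Lusztig's Quiver Variety}

Let $(I,H)$ be a quiver with $2\delta_{ij}-a_{ij}$ arrows from $i$ to $j$,
equipped with a fixed-point-free involution $h\mapsto\oh$ that reverses arrows.
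Thus $i$ is imaginary exactly when there is a loop at $i$. Choose an
orientation $H=\Omega\sqcup\overline\Omega$. Put $\sgn(h)=1$ on $\Omega$ and
$\sgn(h)=-1$ on $\overline\Omega$. Let $\Ol$ be the set of loops in
$\overline\Omega$, and let $H_i$ be the set of arrows $h$ with source
$\out(h)=i$.

For $\alpha=\sum_i d_i\alpha_i\in Q_+$, take an $I$-graded complex vector space
$V$ with $\dim V_i=d_i$. The group $GL(\alpha)=\prod_iGL(V_i)$ acts on
\[
X(\alpha)=\bigoplus_{h\in H}\Hom(V_{\out(h)},V_{\sink(h)})
\]
and preserves the symplectic form $\sum_h\sgn(h)\Tr(x_{\oh}x'_h)$. Following
\cite{KKS09}, let $\N(\alpha)$ be the variety of those $x\in X(\alpha)$ for
which
\begin{enumerate}[(N1)]
\item $\mu_i(x):=\sum_{h\in H_i}\sgn(h)\,x_{\oh}x_h$ vanishes for every $i$;
\item some complete flag $(F_k)$ of graded subspaces of $V$ satisfies
$x_hF_k\subset F_k$ for $h\in\Ol$ and $x_hF_k\subset F_{k-1}$ for all other
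$h$;
\item $x_h$ has no repeated eigenvalue, for every $h\in\Ol$.
\end{enumerate}
Put $\cB=\coprod_{\alpha\in Q_+}\Irr\N(\alpha)$, where $\Irr$ denotes the set
of irreducible components. Components are invariant under the connected group
$GL(\alpha)$, so we freely identify isomorphic representations.

A \emph{subrepresentation} of $x$ is a graded subspace preserved by all $x_h$.
Conditions (N1)--(N3) pass to subrepresentations; for (N2), intersect the flag
with the subspace and delete repetitions.

Fix $i\in I$. Let $r_i(x)$ be the restriction of $x$ to the subrepresentation
generated by $\bigoplus_{j\ne i}V_j$, and let $\epsor_i(x)$ be the codimension
of this subrepresentation. Put
\[
\vep_i(x)=\begin{cases}\epsor_i(x)&\text{if $i$ is real},\\
0&\text{if $i$ is imaginary}.\end{cases}
\]
The function $\epsor_i$ is upper semicontinuous. On a component $\La\in\cB$ it
therefore attains its minimum on a dense open subset, which we denote by
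$\La^{(i)}$. We write $\epsor_i(\La)$ and $\vep_i(\La)$ for the values taken on
$\La^{(i)}$.

\begin{thm}[\cite{KKS09}]\label{T:infty}\hfill
\begin{enumerate}[\rm(a)]
\item The variety $\N(\alpha)$ is Lagrangian in $X(\alpha)$.
\item For $l\ge0$ there is a bijection $\La\mapsto r_i\La$ from the components
of $\N(\alpha+l\alpha_i)$ with $\epsor_i=l$ to the components of $\N(\alpha)$
with $\epsor_i=0$, such that for $x\in\N(\alpha+l\alpha_i)$
\begin{equation}\label{E:core}
x\in\La^{(i)}\iff r_i(x)\in(r_i\La)^{(i)}.
\end{equation}
\item For $\La\in\Irr\N(\alpha)$ put $\wt\La=-\alpha$ and
$\vp_i(\La)=\vep_i(\La)-\langle h_i,\alpha\rangle$. Define $\fit\La$ and
$\eit\La$ by keeping $r_i\La$ fixed and respectively raising and lowering
$\epsor_i$ by one, with $\eit\La=0$ if $\epsor_i(\La)=0$. Then $\cB$ is a
crystal isomorphic to $B(\infty)$.
\end{enumerate}
\end{thm}

Formula \eqref{E:core} restates how the bijection is defined in
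\cite[Proposition 3.1, Corollary 3.3]{KKS09}. There, $\La$ corresponds to
$\La'$ when $\La^{(i)}$ and $(\La')^{(i)}$ pull back to the same irreducible
component of the variety of exact sequences $0\to x'\to x\to x''\to0$ with
$x\in\N(\alpha+l\alpha_i)$, $\epsor_i(x)=l$ and $x''\in\N(l\alpha_i)$. Every
such $x$ occurs in a sequence of this kind, and necessarily $x'\cong r_i(x)$.

From now on we identify $\cB$ with $B(\infty)$. We call
$y\in\N(\alpha+\alpha_i)$ an \emph{$i$-extension} of $x\in\N(\alpha)$ if $x$ is
the restriction of $y$ to a subrepresentation.

\begin{lem}\label{L:step}
For $\La\in\cB$, the set $(\fit\La)^{(i)}$ consists of all $i$-extensions of
points of $\La^{(i)}$.
\end{lem}

\begin{proof}
If $y$ is an $i$-extension of $x$, then $r_i(y)=r_i(x)$. As
$r_i(\fit\La)=r_i\La$, it follows from \eqref{E:core} that
$y\in(\fit\La)^{(i)}$ if and only if $x\in\La^{(i)}$.

It remains to see that every $y\in(\fit\La)^{(i)}$ is an $i$-extension. Since
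$\epsor_i(y)>0$, the space $U$ underlying $r_i(y)$ is proper. Take a flag
$(F_k)$ for $y$ as in (N2). The last proper subspace among the $U+F_k$ is a
subrepresentation whose quotient is a line in degree $i$.
\end{proof}

\section{Nakajima's Quiver Variety}

Let $W$ be an $I$-graded space with $\dim W_i=\langle h_i,\la\rangle$, and
write $\Homi$ for spaces of graded linear maps. A pair
$(x,t)\in X(\alpha)\times\Homi(V,W)$ is \emph{stable} if $\Ker t$ contains no
nonzero subrepresentation of $x$. This property passes to subrepresentations.
It is open, since it says that the maps $t\,x_{h_m}\cdots x_{h_1}$ $(m\ge0)$
have no common kernel.

Nakajima's quiver variety $\mathfrak X(\la;\alpha)$ is the quotient, by the
free action of $GL(\alpha)$, of the variety of triples $(x,t,s)$ with $(x,t)$
stable, $s\in\Homi(W,V)$ and $\mu_i(x)+s_it_i=0$ for all $i$. The subvariety
studied in \cite{KKS12} lies in the locus $s=0$ and is
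\[
\cL(\la;\alpha)=\bigl(\N(\alpha)\times\Homi(V,W)\bigr)^{\st}\big/GL(\alpha),
\]
where $\st$ denotes the stable locus. By Theorem \ref{T:infty}(a) it is the
symplectic reduction of an invariant Lagrangian subvariety, and so it is
Lagrangian. We shall not need this fact.

Put $\cB^\la=\coprod_{\alpha\in Q_+}\Irr\cL(\la;\alpha)$. Call $\La\in\cB$
\emph{stable} if there is a stable pair $(x,t)$ with $x\in\La$. Since stability
is open and $GL(\alpha)$ is connected, the elements of $\cB^\la$ are the sets
\[
Z=\bigl(\La\times\Homi(V,W)\bigr)^{\st}\big/GL(\alpha)
\qquad(\La\text{ stable}).
\]
Thus $\psi^\la\colon Z\mapsto\La$ is a bijection from $\cB^\la$ onto the set of
stable elements of $\cB$. We now determine this set.

For $x\in\N(\alpha)$, an \emph{$i$-extension} of the pair $(x,t)$ is a pair
$(y,u)$ in which $y$ is an $i$-extension of $x$ and $u$ extends $t$.

\begin{prop}\label{P:key}
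Let $(x,t)$ be a stable pair with $x\in\N(\alpha)$, let $i\in I$, and put
$n=\vep_i(x)+\langle h_i,\la-\alpha\rangle$. Then $n\ge0$, and $(x,t)$ has a
stable $i$-extension if and only if $n>0$.
\end{prop}

\begin{proof}
Call a family of scalars $\zeta=(\zeta_h)_{h\in H}$ \emph{admissible} if
$\zeta_h$ is not an eigenvalue of $x_h$ for $h\in H_i\cap\Ol$, and $\zeta_h=0$
for all other $h$. Admissible families exist. For each of them consider
\begin{equation}\label{E:complex}
V_i\xrightarrow{\ \sigma\ }
M:=\Bigl(\bigoplus_{h\in H_i}V_{\sink(h)}\Bigr)\oplus W_i
\xrightarrow{\ \tau\ }V_i,
\end{equation}
where
\[
\sigma(v)=\bigl(((x_h-\zeta_h)v)_{h\in H_i},\,tv\bigr),\qquad
\tau(z,w)=\sum_{h\in H_i}\sgn(h)(x_{\oh}-\zeta_{\oh})z_h .
\]
A pair of opposite loops contributes a commutator to $\tau\sigma$, and
subtracting scalars does not change a commutator. Hence
$\tau\sigma=\mu_i(x)=0$.

We compute the middle cohomology. The map $\sigma$ is injective, because a
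vector in its kernel spans a subrepresentation inside $\Ker t$. If $i$ is real,
then $\Img\tau$ is the sum of the images of the arrows ending at $i$, which has
codimension $\epsor_i(x)$. If $i$ is imaginary, then $x_h-\zeta_h$ is
invertible for some loop $h$ at $i$, so $\tau$ is onto. In both cases
$\dim\Coker\tau=\vep_i(x)$. Since
\[
\dim M-2d_i=\langle h_i,\la\rangle+\sum_j(2\delta_{ij}-a_{ij})d_j-2d_i
=\langle h_i,\la-\alpha\rangle,
\]
we obtain, for every admissible $\zeta$,
\begin{equation}\label{E:dim}
\dim(\Ker\tau/\Img\sigma)=n.
\end{equation}
In particular $n\ge0$.

Now adjoin to $V$ a vector $v_0$ of degree $i$. To extend the maps $(x,t)$ to
maps $(y,u)$ on $V\oplus\C v_0$ is to choose
\[
y_hv_0=z_h+\zeta_hv_0\quad(h\in H_i),\qquad uv_0=w,
\]
where $(z,w)\in M$ and the scalars $\zeta_h$ vanish unless $h$ is a loop at
$i$. We translate each requirement on $(y,u)$.

\smallskip\noindent
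\emph{Conditions {\rm(N2)} and {\rm(N3)} hold for $y$ if and only if $\zeta$ is
admissible.}
For a loop $h$ at $i$, the eigenvalues of $y_h$, counted with multiplicity, are
those of $x_h$ together with $\zeta_h$. So (N3) says that $\zeta_h$ is not an
eigenvalue of $x_h$ for $h\in H_i\cap\Ol$. Condition (N2) makes the remaining
loops nilpotent, which forces their $\zeta_h$ to vanish. Conversely, if these
$\zeta_h$ vanish, then a flag for $x$ followed by $V\oplus\C v_0$ satisfies
(N2).

\smallskip\noindent
\emph{For admissible $\zeta$, condition {\rm(N1)} holds for $y$ if and only if
$(z,w)\in\Ker\tau$.}
Every $\mu_j(y)$ vanishes on $V_j$, and
\[
\mu_i(y)v_0=\sum_{h\in H_i}\sgn(h)\,x_{\oh}z_h
+\sum_{h\text{ a loop at }i}\sgn(h)\,\zeta_h(z_{\oh}+\zeta_{\oh}v_0)
=\tau(z,w).
\]
For the last equality, use $\zeta_h\zeta_{\oh}=0$ and replace $h$ by $\oh$ in
the second sum.

\smallskip\noindent
\emph{For admissible $\zeta$, the pair $(y,u)$ is unstable if and only if
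$(z,w)\in\Img\sigma$.}
A nonzero subrepresentation inside $\Ker u$ meets $V$ trivially, since $(x,t)$
is stable. It is therefore a line $\C(v_0-v)$ with $v\in V_i$. Such a line is a
subrepresentation inside $\Ker u$ exactly when $u(v_0-v)=0$ and
$y_h(v_0-v)=\zeta_h(v_0-v)$ for all $h\in H_i$. These equations say that
$(z,w)=\sigma(v)$.

\smallskip
So a stable $i$-extension amounts to an admissible $\zeta$ and an element of
$\Ker\tau\setminus\Img\sigma$. By \eqref{E:dim}, one exists if and only if
$n>0$.
\end{proof}

\begin{cor}\label{C:stable}
Let $\La\in\cB$ and $i\in I$.
\begin{enumerate}[\rm(a)]
\item If $\La$ is stable, then $\vp_i^\la(\La)\ge0$.
\item The component $\fit\La$ is stable if and only if $\La$ is stable and
$\vp_i^\la(\La)>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Stability is open, so it can be tested over the dense subsets $\La^{(i)}$ and
$(\fit\La)^{(i)}$. It also passes to subrepresentations. By Lemma \ref{L:step},
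the stable pairs over $(\fit\La)^{(i)}$ are therefore exactly the stable
$i$-extensions of the stable pairs over $\La^{(i)}$. For each of the latter,
Proposition \ref{P:key} applies with $n=\vp_i^\la(\La)$.
\end{proof}

\begin{rem}
The space $\Ker\tau/\Img\sigma$ is a group of extensions of a one-dimensional
representation by $(x,t)$, and \eqref{E:dim} is a framed instance of
Crawley-Boevey's formula for $\dim\Ext^1$ \cite[Lemma 1]{CB}.

The genericity argument for imaginary $i$ in the proof of
\cite[Proposition 3.3]{KKS12} takes the framing to be nonzero on the new
eigenvectors, which presupposes $W_i\ne0$. Proposition \ref{P:key} also covers
$W_i=0$. In that case the arrows from $i$ to other vertices make the extension
stable.
\end{rem}

\section{Crystal Structure on $\cB^\la$}

The operators on $\cB^\la$ are defined geometrically, in the same way as those
on $\cB$. Let $r_i(x,t)$ be the restriction of the pair $(x,t)$ to the space
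underlying $r_i(x)$. For $Z\in\cB^\la$ and $\La=\psi^\la(Z)$, let $Z^{(i)}$ be
the dense open subset of $Z$ lying over $\La^{(i)}$. On it, $\epsor_i$ and
$\vep_i$ take the values $\epsor_i(Z):=\epsor_i(\La)$ and
$\vep_i(Z):=\vep_i(\La)$.

\begin{lem}\label{L:restrict}
For $Z\in\cB^\la$ there is a component $r_iZ\in\cB^\la$ such that $r_i$ maps
$Z^{(i)}$ onto $(r_iZ)^{(i)}$. It satisfies $\psi^\la(r_iZ)=r_i\psi^\la(Z)$.
\end{lem}

\begin{proof}
Write $\psi^\la(Z)=\fit^{\,l}\La'$, where $\La'=r_i\psi^\la(Z)$ and
$l=\epsor_i(Z)$. By Corollary \ref{C:stable}(b), we have $\La'=\psi^\la(Z')$
for some $Z'$, and $\vp_i^\la(\fit^{\,k}\La')>0$ for $0\le k<l$. By
\eqref{E:core}, $r_i$ maps $Z^{(i)}$ into $(Z')^{(i)}$. It is onto because, by
Proposition \ref{P:key} and Lemma \ref{L:step}, every point of $(Z')^{(i)}$
admits $l$ successive stable $i$-extensions, ending in $Z^{(i)}$.
\end{proof}

The map $Z\mapsto r_iZ$ is the one denoted $\eit^{\,l}$ in \cite{KKS12}. By the
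lemma and Theorem \ref{T:infty}(b), a component $Z$ is determined by $r_iZ$ and
$\epsor_i(Z)$. The definitions of \cite[Section 4]{KKS12} now read as follows.
For $Z\in\Irr\cL(\la;\alpha)$ put
\[
\wt Z=\la-\alpha,\qquad \vp_i(Z)=\vep_i(Z)+\langle h_i,\wt Z\rangle .
\]
Set $\fit Z=0$ if $\vp_i(Z)=0$, and $\eit Z=0$ if $\epsor_i(Z)=0$. Otherwise,
obtain $\fit Z$ and $\eit Z$ by keeping $r_iZ$ fixed and respectively raising
and lowering $\epsor_i$ by one.

\begin{thm}\label{T:main}
These operators are well defined and make $\cB^\la$ a connected crystal. The
map
\[
\Psi^\la\colon\cB^\la\longrightarrow\cB\otimes T_\la\otimes C,\qquad
Z\longmapsto\psi^\la(Z)\otimes t_\la\otimes c,
\]
is a strict embedding.
\end{thm}

\begin{proof}
Let $\La=\psi^\la(Z)$. Then $\vp_i(Z)=\vp_i^\la(\La)\ge0$ by Corollary
\ref{C:stable}(a). So \eqref{E:tensor} shows that the injective map $\Psi^\la$
preserves $\wt$ and $\vp_i$, and hence $\vep_i$.

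If $\vp_i(Z)=0$, then $\fit Z=0$ and $\fit[\La]=0$. If $\vp_i(Z)>0$, then
$\fit\La$ is stable by Corollary \ref{C:stable}(b). By Lemma \ref{L:restrict},
its preimage under $\psi^\la$ has the properties that define $\fit Z$. Thus
$\fit Z$ exists, and $\Psi^\la(\fit Z)=[\fit\La]=\fit[\La]$.

If $\epsor_i(Z)=0$, then $\eit Z=0$ and $\eit[\La]=0$. Otherwise
$\La=\fit(\eit\La)$, so Corollary \ref{C:stable}(b) shows that $\eit\La$ is
stable and $\vp_i^\la(\eit\La)>0$. As before, $\eit Z$ exists, and
$\Psi^\la(\eit Z)=[\eit\La]=\eit[\La]$.

Therefore $\cB^\la$ inherits the crystal axioms, and $\Psi^\la$ is a strict
embedding. Finally, if $\La\ne\one$, then $\eit\La\ne0$ for some $i$, and so
$\eit Z\ne0$. By induction on $\dim V$, every $Z$ is connected to the one-point
variety $\cL(\la;0)$.
\end{proof}

\begin{cor}
There is an isomorphism of crystals $\cB^\la\cong B(\la)$.
\end{cor}

\begin{proof}
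The image of $\Psi^\la$ is connected, is closed under all $\eit$ and $\fit$,
and contains $[\one]=\Psi^\la(\cL(\la;0))$. It is thus the connected component
of $[\one]$, and Proposition \ref{P:cut} applies.
\end{proof}

\end{document}
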